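\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\title{The Price of Information without Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imagine solving a packing or covering problem whose weights are independent random variables, each revealed only for a fee. Singla proved that a greedy-like (``frugal'') $\alpha$-approximation algorithm for known weights yields an $\alpha$-approximation in this setting, fees included. The known proofs rewrite the algorithm as a probing procedure, and then show that this procedure simulates a run of the algorithm on a hidden surrogate instance.

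We prove the theorem without a simulation. We call the unmodified algorithm on optimistic estimates of the weights, probe the first unprobed element of its answer, and repeat. Its guarantee on the last call compares us directly with every other strategy, outcome by outcome. One line of inequalities covers both maximization and minimization.
\end{abstract}

\section{Introduction}

Imagine that we have a job to fill. An applicant's file suggests how well she would do, but only a paid trial tells us for certain, and nobody can be hired without a trial. Whom should we try, and when should we stop? This is Weitzman's ``Pandora's box'' problem~\cite{Wei79}, and it is solved by computing one threshold for each applicant.

With several jobs, our hires must form a matching. Other applications ask for a cheap spanning tree, set cover, or set of facilities. Which algorithms for these problems keep their guarantees once we have to pay to see each weight? The main theorem of Singla~\cite{Sin18} says that all greedy-like algorithms do. The purpose of this note is to give a simpler proof of that theorem.

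\subsection{Utility/Disutility Optimization}

Let $V$ be a set of $n$ elements and let $\F\subseteq 2^V$ be the family of feasible sets. For a vector $z$, write $z(S)=\sum_{i\in S}z_i$. The objective is \emph{semiadditive}, meaning that
\[ f(S,z)=z(S)+h(S) \]
for some set function $h\geq 0$. The weights $X_i\geq 0$ are independent and have known distributions. \emph{Probing} $i$ reveals $X_i$ at a price $\pi_i\geq 0$. A \emph{strategy}, which may be randomized, adaptively probes a set $P$ and then selects a feasible set $I\subseteq P$.

\medskip\noindent\textbf{Utility-Maximization}\quad Here $\F$ is a packing (downward-closed) constraint, the weights have finite means, and we maximize $\E[f(I,X)-\pi(P)]$.

\medskip\noindent\textbf{Disutility-Minimization}\quad Here $\F$ is a covering (upward-closed) constraint, and we minimize $\E[f(I,X)+\pi(P)]$.

\medskip
An \emph{$\alpha$-approximation algorithm} for known weights maps each vector $z$ to a feasible set $\A(z)$ that optimizes $f(\cdot,z)$ within a factor $\alpha$. As in~\cite{Sin18}, the input $z$ is any real vector for packing and any non-negative vector for covering. Roughly, $\A$ is \emph{frugal} if it keeps adding the element of highest score and never removes one (Definition~\ref{defn:frugal}).

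\begin{theorem}[{\cite[Theorem~1.6]{Sin18}}]\label{thm:main}
Let $\A$ be a frugal $\alpha$-approximation algorithm for a semiadditive packing or covering problem with known weights. Then the corresponding utility-maximization or disutility-minimization problem has an $\alpha$-approximate strategy.
\end{theorem}

\noindent The strategy we give computes one threshold per element and calls $\A$ at most $n+1$ times.

\subsection{Our Techniques}

The shortest earlier argument we know is that of~\cite{Sin18}, with its step-by-step accounting replaced by the equality case of a lemma of Kleinberg, Waggoner, and Weyl~\cite{KWW16}. For maximization it caps each weight at Weitzman's threshold $\tau_i$, which gives a surrogate instance $Y_i=\min\{X_i,\tau_i\}$. It then takes four steps.
\begin{enumerate}
\item Bound every strategy by the expected optimum of the surrogate instance.
\item Since $Y$ is hidden, rewrite $\A$ as a procedure that interleaves probing with selecting and treats probed and unprobed elements as separate cases.
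\item Prove that this procedure selects exactly the set that $\A$ would select on $Y$.
\item Check that it keeps every probed element with $X_i>\tau_i$, and deduce that its expected utility equals its expected surrogate value.
\end{enumerate}

Steps 2 and 3 are needed only because the guarantee of $\A$ is applied to a vector we cannot see. We apply it instead to a vector on which $\A$ was really run, namely our last estimate $z$. This estimate is optimistic on all elements, so it overvalues any competitor's solution. It is exact on the selected elements, so it does not overvalue ours. There is then no procedure to rewrite, no simulation to verify, and no surrogate optimum to pass through. Steps 1 and 4 become the two ends of the single line~\eqref{eq:chain}. Frugality is used once, to show that an element found above its threshold stays in the answer.

The proof never evaluates the scores inside $\A$, so it can also be applied without casting an algorithm in frugal form. As an illustration, we get a $1.52$-approximation for facility location, where~\cite{Sin18} gives $1.861$.

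\subsection{Related Work}

The thresholds are due to Weitzman~\cite{Wei79}. Trading the price of a probe for the excess of the weight over its threshold is the idea of Kleinberg et al.~\cite{KWW16}, and it is akin to Weber's proof of the Gittins index theorem~\cite{Web92}. The conclusion of our Lemma~\ref{lem:keep} is their ``non-exposure'' condition; see Bowers and Waggoner~\cite{BW24} for a compact account. We add nothing new to this probabilistic part, and we prove the one identity that we need from it.

Our loop is borrowed from motion planning. It is the LazySP scheme of Dellin and Srinivasa~\cite{DS16} with the forward edge selector, with $\A$ in place of a shortest-path solver. Stopping once an optimistic solution has been fully verified is the standard principle there, and it also underlies Minoux's lazy greedy algorithm~\cite{Min78}. Apart from ties and free elements, the loop makes the same probes as Singla's procedure. Our contribution is this description of the strategy and the shorter analysis that it permits.

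Gupta et al.~\cite{GJSS19} and Chawla et al.~\cite{CCHS24} extend the surrogate approach to inspection in several stages. Choi~\cite{Cho26} recently gave a different proof of Weitzman's rule, together with an exactly optimal rule for bundles under a gross substitutes condition. We do not treat multi-stage inspection, nor the separate results of~\cite{Sin18} on constrained probing.

\paragraph{Organization} Sections~\ref{sec:prices} and~\ref{sec:strategy} contain the whole proof of Theorem~\ref{thm:main} and rely on no outside result. Section~\ref{sec:apps} gives applications.

\section{Accounting for the Probing Prices}\label{sec:prices}

To treat both problems together, negate $h$ and all weights in the covering case. In either case we now maximize $\E[f(I,X)-\pi(P)]$, and the guarantee of $\A$ reads
\begin{equation}\label{eq:guarantee}
 f(\A(z),z)\;\geq\;\rho\cdot f(S,z)\qquad\text{for all } S\in\F,
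\end{equation}
where $\rho=1/\alpha$ for packing and $\rho=\alpha$ for covering. We must obtain at least $\rho$ times the expected utility of any strategy.

\begin{defn}[Grade and excess]
If $\pi_i>0$, the \emph{grade} $\tau_i$ solves $\E[(X_i-\tau_i)^+]=\pi_i$. If $\pi_i=0$, we put $\tau_i=X_i$. The \emph{excess} of $i$ is $R_i=(X_i-\tau_i)^+$.
\end{defn}

A solution exists because $\E[(X_i-t)^+]$ falls continuously from $\infty$ to $0$ as $t$ grows. In the covering case $X_i\leq 0$ forces $\tau_i\leq0$, so the grades are legal inputs to $\A$. In all cases $\E[R_i]=\pi_i$ and $X_i-R_i=\min\{X_i,\tau_i\}$.

\begin{lemma}[\cite{KWW16}]\label{lem:price}
Every strategy has expected utility $\E[f(I,X)-R(P)]$.
\end{lemma}
\begin{proof}
A strategy decides to probe $i$ before it sees $X_i$, so the event $i\in P$ is independent of $R_i$. Hence $\E[R(P)]=\sum_i\Pr[i\in P]\,\pi_i=\E[\pi(P)]$.
\end{proof}

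\section{Designing an Adaptive Strategy by Re-solving}\label{sec:strategy}

\subsection{Frugal Algorithms}

\begin{defn}[Frugal algorithm~\cite{Sin18}]\label{defn:frugal}
On input $z$, a \emph{frugal} algorithm grows a set $M$, initially empty, in rounds. An element $i\notin M$ is always eligible for covering, and is eligible for packing if $M\cup\{i\}\in\F$. Each eligible $i$ gets a score $g(z_M,i,z_i)$ that is non-decreasing in $z_i$, where $z_M$ records $M$ and its weights. If some score is positive, the top scorer joins $M$, with ties broken by a fixed order. Otherwise the algorithm returns $M$.\footnote{Because we negated the costs, a covering algorithm here favors cheaper elements, as in all the examples of~\cite{Sin18}. The covering definition printed there has the opposite monotonicity. Appendix~\ref{app:literal} shows that our proof covers that reading too.}
\end{defn}

We regard $\A(z)$ as a list, in the order in which its elements joined $M$.

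\begin{observation}\label{obs:prefix}
A prefix of the list $\A(z)$ remains a prefix when weights outside it are lowered.
\end{observation}
\begin{proof}
Take the rounds of the prefix in order. Each starts from the same $z_M$ as before. Its old winner has the same score and no rival's score has risen, so the old winner wins again.
\end{proof}

\subsection{Using a Frugal Algorithm as a Black Box}

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{The re-solving strategy}
\begin{enumerate}
\item Probe the elements of price zero, and set $z\leftarrow\tau$.
\item While the list $\A(z)$ has an unprobed element, probe the first such element $j$ and set $z_j\leftarrow\min\{X_j,\tau_j\}$.
\item Select $I=\A(z)$.
\end{enumerate}}}
\end{center}

Each iteration probes a new element, so there are at most $n+1$ calls to $\A$. The selected set is feasible and fully probed. We need one more fact about it.

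\begin{lemma}\label{lem:keep}
The strategy selects every probed element $j$ with $R_j>0$. Thus $R(P)=R(I)$.
\end{lemma}

We first see why the lemma suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The final vector $z$ satisfies $z_i\geq\min\{X_i,\tau_i\}=X_i-R_i$ for every $i$, with equality if $i$ was probed. Let any other strategy probe $P^*$ and select $I^*\subseteq P^*$ on the same weights $X$. Then for every outcome,
\begin{equation}\label{eq:chain}
 f(I,X)-R(P)\;=\;f(I,z)\;\geq\;\rho\cdot f(I^*,z)\;\geq\;\rho\cdot\bigl(f(I^*,X)-R(P^*)\bigr).
\end{equation}
The equality holds because $z=X-R$ on $I$ and $R(I)=R(P)$. The first inequality is~\eqref{eq:guarantee}. The second holds because $z\geq X-R$ and $R(I^*)\leq R(P^*)$. Now take expectations and apply Lemma~\ref{lem:price} to both ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:keep}]
Since $X_j>\tau_j$, element $j$ is probed in Step~2, and this probe leaves $z$ unchanged. The prefix of $\A(z)$ that ends at $j$ is now fully probed, so later iterations only lower weights outside it. By Observation~\ref{obs:prefix}, it is still a prefix of the final list.
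\end{proof}

\section{Applications to Utility/Disutility Optimization}\label{sec:apps}

\subsection{Utility-Maximization}
We recover both parts of~\cite[Theorem~1.2]{Sin18}, using the same classical algorithms. Here $h=0$.

\paragraph{$k$-System} The greedy algorithm is frugal with score $z_i^+$, and it is a $k$-approximation on any $k$-system~\cite{Jen76,KH78}. So the re-solving strategy is a $k$-approximation. In particular, it is optimal for matroids and a $2$-approximation for matchings.

\paragraph{Knapsack} Suppose the items have known sizes $s_i>0$ and each item fits by itself. Let $\A_1$ and $\A_2$ be the frugal algorithms with scores $z_i^+/s_i$ and $z_i^+$. On any input their values sum to at least the optimum. Indeed, the fractional optimum is at most the value that $\A_1$ packs before it first skips an item, plus the value of that item, and $\A_2$ starts with the most valuable item.

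To add the two values we need a common input, so we lower the final vector $z$ of either strategy to $Y=X-R$. No weight in $I$ changes. Hence the algorithm still begins with $I$, and it then stops because no score has risen. By the equality in~\eqref{eq:chain}, the strategy built on $\A_\ell$ has expected utility $\E[f(\A_\ell(Y),Y)]$. Choosing $\ell$ by a fair coin therefore earns at least $\frac12\E[f(I^*,Y)]\geq\frac12\E[f(I^*,X)-R(P^*)]$, which is a $2$-approximation.

\subsection{Disutility-Minimization}
We return to non-negative costs. The covering applications in~\cite[Section~4]{Sin18} use Theorem~\ref{thm:main} only through its statement, and we do not repeat them. Our proof needs just~\eqref{eq:guarantee} and the conclusion of Observation~\ref{obs:prefix}. For costs, this conclusion says that a prefix of the output survives when costs outside it are raised. It can often be read directly off an algorithm.

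\paragraph{Uncapacitated Facility Location} Here $V$ is a set of facilities in a metric space, $z_i$ is the cost of opening $i$, and $h(S)$ is the total distance from the clients to the non-empty set $S$. Mahdian, Ye, and Zhang~\cite{MYZ02} prove that the following algorithm, with a suitable constant $\delta>1$, is a $1.52$-approximation.

The first phase is the algorithm of Jain, Mahdian, and Saberi~\cite{JMS02} on the costs $\delta z$. A clock $t$ runs from $0$ until all clients are connected. To each closed facility $i$, an unconnected client $u$ offers $(t-d(u,i))^+$, and a connected client offers whatever distance it would save by switching to $i$. When the offers to $i$ total $\delta z_i$, it opens and takes the clients that made positive offers. An unconnected client also connects to an open facility when $t$ reaches their distance. In the second phase, while opening some facility $i$ would save more than $z_i$ in distance, the algorithm opens one with the largest ratio of saving to cost.

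Break ties by a fixed order, and list the facilities as they open. Offers and savings depend only on the time and on earlier events. The cost of a closed facility matters only to whether that facility opens next, and raising the cost cannot help it do so. Thus raising costs outside a prefix changes no event up to the end of that prefix. The re-solving strategy is therefore a $1.52$-approximation for facility location with probed opening costs.

\appendix
\section{An Example and a Degenerate Case}

\subsection{Why the strategy probes the first unprobed element}
Consider greedy matching on a path with consecutive edges $a,b,c$. Edge $b$ is free and has weight $2$. Edges $a$ and $c$ have price $1/2$, and their weights are uniform on $\{0,4\}$ and $\{0,2\}$ respectively. Then $\tau=(3,2,1)$ and $\A(\tau)=(a,c)$. Suppose we probe $c$ first and find $X_c=2$, and afterwards find $X_a=0$. The list becomes $(b)$, so $c$ is dropped although $R_c=1$. Thus Lemma~\ref{lem:keep} fails for this order.

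\subsection{Covering scores that increase with the cost}\label{app:literal}
Suppose the scores of an $\alpha$-approximate covering algorithm are non-decreasing in the cost, as printed in~\cite[Definition~3.3]{Sin18}. Let $i\in\A(z)$. Raising the cost of $i$ leaves the run unchanged until $i$ is picked, and $i$ is picked no later than before. So $i$ is picked however large its cost becomes, and the approximation guarantee forces $i$ to lie in every feasible set. As $\A(z)$ is itself feasible, it equals the intersection of all feasible sets for every $z$. Every element probed in Step~2 is then selected, so Lemma~\ref{lem:keep} holds and the proof of Theorem~\ref{thm:main} applies unchanged.

\end{document}
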